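\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathcal P}}
\def\E{{\mathcal E}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\bp{{\mathbf p}}
\def\bq{{\mathbf q}}
\def\fs{{\mathfrak s}}
\def\fn{{\mathfrak n}}
\newcommand{\Tens}{\operatorname{Tens}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\trip}[2]{(#1\,|\,#2)}

\title{The tensor product semigroup without paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kapovich and Millson on the semigroup $\Tens(G)$ of triples of dominant weights whose tensor product has a nonzero invariant: the two structure theorems for reductive $G$, and the determination of $\Tens(G)$ for $Sp(4,\C)$ and $G_2$. The proofs use no paths, buildings, saturation theorems or computer calculations. For $G_2$ they also correct the list of exceptional triples.
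\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with root system $R$, Weyl group $W$, character lattice $L$ and positive chamber $\De$. Write $V_\la$ for the irreducible representation with highest weight $\la\in\De\cap L$, and put
$$
\Tens(G):=\{(\la,\mu,\nu)\in(\De\cap L)^3:\ (V_\la\otimes V_\mu\otimes V_\nu)^G\ne0\}.
$$
Kapovich and Millson \cite{KM} proved two theorems about this set for arbitrary $G$, and computed it for two groups of rank two. This note gives short proofs of all four results.

A subset of $L^3$ is called {\em elementary} if it is cut out by finitely many linear inequalities and congruences with integer coefficients. These may be inhomogeneous.

\begin{thm}\label{thm:elem}
$\Tens(G)$ is a finite union of elementary subsets of $L^3$.
\end{thm}

Let $\P(G)\subset\De^3$ be the cone of the generalized triangle inequalities \cite{BS,KLM1}; see section \ref{cone}. Let $Q(R)$ and $P(R)$ be the root and weight lattices, and set
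$$
\Tr(\la,\mu,\nu):=\la+\mu+\nu,\qquad \La:=\{\si\in L^3:\ \Tr(\si)\in Q(R)\}.
$$
One has $\Tens(G)\subset\P(G)\cap\La$. The second theorem says that the two sets agree far enough inside the cone.

\begin{thm}\label{thm:deep}
There is $\si\in\P(G)$ with $(\P(G)+\si)\cap\Tens(G)=(\P(G)+\si)\cap\La$.
\end{thm}

In rank two we write $\varpi_2$ for the longer fundamental weight.

\begin{thm}\label{thm:sp}
Let $G=Sp(4,\C)$ and $\si\in\P(G)\cap\La$. Then $\si\notin\Tens(G)$ if and only if at least two entries of $\si$ are multiples of $\varpi_2$ and $\Tr(\si)\notin2P(R)$.
\end{thm}

The corresponding result for $G_2$ is Theorem \ref{thm:g2}. Again every exceptional triple has two entries in $\Z_+\varpi_2$, as stated in \cite{KM}. However, the list of exceptions in \cite[Theorem 6.1]{KM} is too short: it omits, for example, $(3\varpi_2,3\varpi_2,4\varpi_1+3\varpi_2)$. We prove the corrected statement; see Remark \ref{rem:correction}. All references to \cite{KM} are to the arXiv version of August 2005, which we have not compared with the journal version.

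\medskip
In \cite{KM}, Theorem \ref{thm:elem} comes from Littelmann's path model and elimination of integer variables, and Theorem \ref{thm:deep} from a saturation theorem proved with Euclidean buildings. Here both follow from one division with remainder (Lemma \ref{lem:div}). The ingredients of this part are standard. Finite generation of $\Tens(G)$ is due to Brion and Knop \cite{E,Z}. The link between finitely generated semigroups and sets defined by inequalities and congruences goes back to Ginsburg and Spanier \cite{GS}. The translation argument of section \ref{sec:deep} is Khovanskii's \cite{Kh}, and the group generated by such a semigroup is described more generally in \cite{PR}. We include the proofs. We do not recover the numerical estimate for $\si$ in type $B_\ell$ that supplements Theorem \ref{thm:deep} in \cite{KM}.

What is new is the treatment of rank two. In \cite{KM} the case of $Sp(4,\C)$ is settled by a long analysis of paths. The case of $G_2$ rests on a Hilbert basis computed by machine in \cite[\S8.7]{KLM3}, further machine calculations, and more paths. Other available tools are the generating function for $Sp(4,\C)$ \cite{HST,BCM}, from which one can read off the twelve generators used below, and the Berenstein--Zelevinsky polytopes \cite{BZ}, written out for $G_2$ in \cite{MM}. We need none of these, nor the list of inequalities defining $\P(G)$.

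From the $G_2$ argument of \cite{KM} we keep the plan of writing a triple as a sum of small triples, at most one of which lies outside $\Tens(G)$, and then absorbing that one. We obtain the sum by a closed formula, from the amounts by which the Dynkin labels violate the ordinary triangle inequality. The exceptional triples of both groups are then excluded by one lemma on $\mathfrak{sl}_2$-modules (Lemma \ref{lem:wall}).

\section{Review of tensor invariants}

\subsection{Finite generation}

\begin{prop}[Brion, Knop]\label{prop:fg}
$\Tens(G)$ is a finitely generated semigroup containing $0$.
\end{prop}

\begin{proof}
Let $U\subset G$ be a maximal unipotent subgroup. The algebra $A=\C[G/U]$ is a domain graded by $\De\cap L$, and its component of degree $\la$ is $V_\la$. The product $V_\la\cdot V_\mu$ is a nonzero submodule of $V_{\la+\mu}$, so it equals $V_{\la+\mu}$. Since the semigroup $\De\cap L$ is finitely generated, so is $A$. By Hilbert's finiteness theorem for reductive groups, $(A\otimes A\otimes A)^G$ is generated by finitely many nonzero homogeneous elements. This algebra is a domain, so the set $\Tens(G)$ of its degrees consists exactly of the sums of degrees of these generators.
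\end{proof}

\subsection{The cone $\P(G)$}\label{cone}

By definition, $\P(G)$ is the set of $\De$-valued side lengths of geodesic triangles in the symmetric space of $G$. We use only its standard description by geometric invariant theory (see \cite{BS}, \cite[Introduction and Appendix]{KLM3}, \cite{Ku}): {\em $\P(G)$ is a rational convex polyhedral cone, and a triple of dominant weights lies in it if and only if some positive integer multiple of the triple lies in $\Tens(G)$.} In other words,
\begin{equation}\label{eq:cone}
\P(G)\ \text{is the convex cone spanned by}\ \Tens(G).
\end{equation}
This is not needed for Theorem \ref{thm:elem}.

\subsection{A criterion}

Let $\al_i$ be the simple roots and $e_i,f_i$ the Chevalley generators. In rank two we use the following classical theorem \cite{Ko,PRV}.

\begin{thm}\label{thm:crit}
$V_\nu$ occurs in $V_\la\otimes V_\mu$ if and only if $V_\mu$ has a nonzero vector $v$ of weight $\nu-\la$ with $e_i^{\al_i^\vee(\la)+1}v=0$ for all $i$.
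\end{thm}

\section{Elementary subsets}

Fix generators $g_1,\dots,g_N$ of $\Tens(G)$. Let $H$ be the group they generate and $K$ the convex cone they span. The set
$$
F:=H\cap\Big\{\sum t_jg_j:\ 0\le t_j\le1\Big\}
$$
is finite. Call $J\subset\{1,\dots,N\}$ {\em free} if the vectors $g_j$, $j\in J$, are linearly independent.

\begin{lem}\label{lem:div}
Every $\tau\in K\cap H$ has the form $z+\sum_{j\in J}n_jg_j$ with $z\in F$, $J$ free and $n_j\in\Z_+$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $\tau=\sum_{j\in J}t_jg_j$ with $J$ free and $t_j\ge0$. Take $n_j=\lfloor t_j\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elem}]
Fix $z\in F$ and a free $J$. The set of $(n_j)\in\Z_+^J$ with $z+\sum n_jg_j\in\Tens(G)$ is stable under adding elements of $\Z_+^J$. By Dickson's lemma it has finitely many minimal elements, so it is a finite union of translates of $\Z_+^J$. Hence, by Lemma \ref{lem:div}, $\Tens(G)$ is a finite union of sets $s+\sum_{j\in J}\Z_+g_j$ with $J$ free.

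Complete $(g_j)_{j\in J}$ to a basis of $L^3\otimes\Q$. A point $\tau$ lies in $s+\sum_{j\in J}\Z_+g_j$ exactly when the coordinates of $\tau-s$ along the $g_j$ are nonnegative integers and its other coordinates vanish. After clearing denominators, these conditions are inequalities and congruences.
\end{proof}

\section{A deep subcone}\label{sec:deep}

\begin{lem}\label{lem:group}
$H=\La$.
\end{lem}

\begin{proof}
All weights of $V_\la\otimes V_\mu\otimes V_\nu$ are congruent to $\la+\mu+\nu$ modulo $Q(R)$, so $H\subset\La$.

Let $w_0\in W$ be the longest element. The linear map $\la\mapsto\la^*=-w_0\la$ permutes the simple roots, and $\la^*\equiv-\la$ modulo $Q(R)$. The group $H$ contains $(\la,0,\la^*)$ and $(0,\la,\la^*)$ for dominant $\la$, hence for all $\la\in L$. So every element of $\La$ is congruent modulo $H$ to some $(0,0,\be)$ with $\be\in Q(R)$. Let $\la$ be regular dominant and let $v\in V_\la$ be a highest weight vector. Then $v\otimes v$ and $f_iv\otimes v-v\otimes f_iv$ are nonzero highest weight vectors in $V_\la\otimes V_\la$. Thus $(\la,\la,2\la^*)$ and $(\la,\la,2\la^*-\al_i^*)$ lie in $\Tens(G)$, and $(0,0,\al_i^*)\in H$ for all $i$.
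\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
Each $z\in F$ is a difference of two elements of $\Tens(G)$, so there is $\si_z\in\Tens(G)$ with $\si_z+z\in\Tens(G)$. Put $\si=\sum_{z\in F}\si_z$. Then $\si\in\Tens(G)$ and $\si+F\subset\Tens(G)$.

Let $\tau\in(\P(G)+\si)\cap\La$. By \eqref{eq:cone} and Lemma \ref{lem:group}, $\tau-\si\in K\cap H$. Lemma \ref{lem:div} gives $\tau\in\si+F+\Tens(G)\subset\Tens(G)$. The opposite inclusion holds because $\Tens(G)\subset\La$.
\end{proof}

\section{Computation of $\Tens(Sp(4,\C))$}

Sections \ref{coord} and \ref{wall} apply to both $Sp(4,\C)$ and $G_2$. We put $d=2$ in the first case and $d=3$ in the second, and write $\Tens$ for $\Tens(G)$.

\subsection{Coordinates and inequalities}\label{coord}

The simple roots are $\al_1=2\varpi_1-\varpi_2$ (short) and $\al_2=2\varpi_2-d\varpi_1$ (long). Write $p=\al_1^\vee$ and $q=\al_2^\vee$, so that $\la=p(\la)\varpi_1+q(\la)\varpi_2$. We record a triple $\si=(\la_1,\la_2,\la_3)$ as
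$$
\si=\trip{\bp}{\bq}=\trip{p_1p_2p_3}{q_1q_2q_3},\qquad p_i=p(\la_i),\quad q_i=q(\la_i).
$$
Thus $\la_i$ is a multiple of $\varpi_2$ exactly when $p_i=0$. The sets $\Tens$ and $\P(G)$ are stable under permuting the three entries. Since $-1\in W$, all representations are self-dual. So Theorem \ref{thm:crit} decides whether $\si\in\Tens$, with the entries taken as $\la,\mu,\nu$ in any order.

Throughout, $\{i,j,k\}=\{1,2,3\}$. The {\em $i$-th excess} of $u\in\Z^3$ is $u_i-u_j-u_k$. We call $u$ {\em triangular} if it has no positive excess. The {\em edges} are $E_1=(011)$, $E_2=(101)$, $E_3=(110)$.

\begin{lem}\label{lem:tri}
Let $u\in\Z^3$ be triangular.

1. If $u_1+u_2+u_3$ is even, $u$ is a sum of edges. If it is odd, $u-(111)$ is a sum of edges.

2. If $n\ge0$ and the $i$-th excess of $u$ is at most $-2n$, then $u-nE_i$ is triangular.
\end{lem}

\begin{proof}
We have $u=\sum_i\frac12(u_j+u_k-u_i)E_i$, and every excess has the parity of $u_1+u_2+u_3$. Subtracting $(111)$ raises every excess by $1$. Subtracting $E_i$ raises the $i$-th excess by $2$ and does not change the others.
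\end{proof}

Denote the excesses of $\bp$ and $\bq$ by
$$
a_i=p_i-p_j-p_k,\qquad b_i=q_i-q_j-q_k.
$$

\begin{lem}\label{lem:ineq}
Every $\si\in\P(G)$ satisfies
\begin{equation}\label{eq:both}
a_i+2b_i\le0,\qquad 2a_i+d\,b_i\le0.
\end{equation}
For $Sp(4,\C)$ it also satisfies
\begin{equation}\label{eq:sp}
b_i\le p_j,\qquad a_i\le2q_j,
\end{equation}
and for $G_2$
\begin{equation}\label{eq:g2}
b_i\le p_j+q_j,\quad a_i-b_k\le3q_j,\quad a_i\le p_j+3q_j,\quad 3b_i-a_k\le3p_j.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:cone} we may assume $\si\in\Tens$. Then $\la_i-\la_k$ is a weight of $V_{\la_j}$. Hence $c(\la_i-\la_k)\le c^+(\la_j)$ for every coroot $c$, where $c^+$ is the dominant coroot in the orbit $Wc$. Sorted by orbit, with the dominant one last, the positive coroots are
$$
\begin{array}{lll}
Sp(4,\C):\quad & q,\ p+q; & p,\ p+2q;\\
G_2: & q,\ p+q,\ p+2q;\qquad & p,\ p+3q,\ 2p+3q.
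\end{array}
$$
The dominant coroots give \eqref{eq:both}. The others, in the order listed, give \eqref{eq:sp} and \eqref{eq:g2}.
\end{proof}

We will subtract from $\si$ the triples
$$
\ga=\trip{011}{100},\qquad \ka_r=\trip{00r}{110}.
$$

\begin{lem}\label{lem:small}
A triple of dominant weights with $\la_1-\la_3\in W\la_2$ lies in $\Tens$. In particular, $\Tens$ contains $\ga$, $\ka_d$, and all $\trip{E_i}{000}$ and $\trip{000}{E_i}$.
\end{lem}

\begin{proof}
Let $v\in V_{\la_2}$ have the extremal weight $\be=\la_1-\la_3$. Then $e_i^{n+1}v=0$ for $n=\max(0,-\al_i^\vee(\be))$, and $n\le\al_i^\vee(\la_3)$ because $\la_1$ is dominant. Apply Theorem \ref{thm:crit}. For $\ga$ we have $\be=\varpi_1-\al_1\in W\varpi_1$, and for $\ka_d$ we have $-\be=\varpi_2-\al_2\in W\varpi_2$. The remaining triples are permutations of $(\varpi,0,\varpi)$ with $\varpi$ fundamental.
\end{proof}

\subsection{Triples with two multiples of $\varpi_2$}\label{wall}

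Let $\fs\cong\mathfrak{sl}_2$ be generated by $e_1,f_1$, and let $S^r$ be its irreducible module of highest weight $r$. Let $h(\be)$ be the coefficient of $\al_2$ in a weight $\be$. Thus $h=p/2+q$ for $Sp(4,\C)$ and $h=p+2q$ for $G_2$. Let $\fn$ be the sum of the root spaces on which $h<0$, graded by $-h$. As an $\fs$-module, $\fn$ is $S^d$ in degree $1$, together with $S^0$ in degree $2$ in the case of $G_2$. So the part of degree $n$ in $\Sym(\fn)$ is
$$
M_n=\Sym^n(S^2)\ \ \text{for }Sp(4,\C),\qquad M_n=\bigoplus_{0\le l\le n/2}\Sym^{n-2l}(S^3)\ \ \text{for }G_2.
$$

\begin{lem}\label{lem:wall}
Suppose that $\si\in\Tens$ and $p_1=p_2=0$. Put $n_i=h(\la_j+\la_k-\la_i)$. Then $S^{p_3}$ occurs in $M_{n_i}$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Let $V_\la(n)$ be the sum of the weight spaces of $V_\la$ on which $h=h(\la)-n$. Then $V_\la(0)\cong S^{p(\la)}$ and $V_\la=U(\fn)V_\la(0)$. By the Poincar\'e--Birkhoff--Witt theorem, the $\fs$-module $V_\la(n)$ is a quotient of $M_n\otimes S^{p(\la)}$.

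Since $p_1=0$, Theorem \ref{thm:crit} gives a nonzero vector in $V_{\la_2}$ of weight $\la_3-\la_1$ killed by $e_1$. It generates a copy of $S^{p_3}$ in $V_{\la_2}(n_3)$, which is a quotient of $M_{n_3}$. Since $p_2=0$, there is likewise a nonzero vector in $V_{\la_3}$ of weight $\la_1-\la_2$ killed by $e_1$. It is an $\fs$-invariant of $V_{\la_3}(n_1)$. So $M_{n_1}\otimes S^{p_3}$ has a nonzero invariant, that is, $S^{p_3}$ occurs in $M_{n_1}$. The case $i=2$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sp}}\label{proofsp}

For $Sp(4,\C)$, the condition $\si\in\La$ says that $\sum p_i$ is even. Given this, $\Tr(\si)\in2P(R)$ says that $\sum q_i$ is even.

Suppose that $\si\in\Tens$ and $p_1=p_2=0$. Since $\Sym^n(S^2)=S^{2n}\oplus S^{2n-4}\oplus\cdots$, Lemma \ref{lem:wall} gives
$$
p_3\equiv2n_3=2(q_1+q_2-q_3)-p_3\pmod4.
$$
As $p_3$ is even, $\sum q_i$ is even. So the triples described in the theorem are not in $\Tens$.

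Conversely, let $\si\in\P(G)\cap\La$. All $a_i$ are even. We first subtract multiples of $\ga$ and $\ka_2$ so that both halves of $\si$ become triangular. If they are not so already, then after a permutation one of three cases occurs, because by \eqref{eq:both} $a_i$ and $b_i$ are never both positive.

\smallskip
{\bf Case 1.} $\bp$ is triangular and $b=b_1>0$. Then
$$
\si-b\ga=\trip{\bp-bE_1}{q_2+q_3,\ q_2,\ q_3}.
$$
Both halves are triangular, by $a_1\le-2b$ and Lemma \ref{lem:tri}.

\smallskip
{\bf Case 2.} $\bq$ is triangular and $a=a_3>0$. Then
$$
\si-\tfrac a2\ka_2=\trip{p_1,\ p_2,\ p_1+p_2}{\bq-\tfrac a2E_3}.
$$
Both halves are triangular, by $b_3\le-a$ and Lemma \ref{lem:tri}.

\smallskip
{\bf Case 3.} $a=a_3>0$ and $b=b_1>0$. Then
$$
\si-b\ga-\tfrac a2\ka_2=\trip{p_1,\ p_2-b,\ p_1+p_2-b}{q_2+q_3-\tfrac a2,\ q_2-\tfrac a2,\ q_3}.
$$
Both halves are triangular, since $b\le p_2$ and $a\le2q_2$ by \eqref{eq:sp}.

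\smallskip
The first half of the remainder still has even sum. By Lemma \ref{lem:tri}, $\si$ is therefore a sum of copies of $\ga$, $\ka_2$, $\trip{E_i}{000}$, $\trip{000}{E_i}$ and at most one copy of $\eta=\trip{000}{111}$. All of these except $\eta$ lie in $\Tens$.

Suppose that $\si\notin\Tens$. Then $\eta$ occurs. The identities
$$
\eta+\trip{011}{000}=\ga+\trip{000}{011},\qquad \eta+\ga=\trip{011}{000}+\trip{000}{E_2+E_3}
$$
and their permutations show that neither $\ga$ nor any $\trip{E_i}{000}$ occurs. So $\si$ is the sum of $\eta$ and copies of $\ka_2$ and $\trip{000}{E_i}$. Hence $p_1=p_2=0$ and $\sum q_i$ is odd. \qed

\section{Computation of $\Tens(G_2)$}

We keep the notation of sections \ref{coord} and \ref{wall}, with $d=3$. Here $\La=L^3$.

\begin{thm}\label{thm:g2}
Let $G=G_2$ and $\si\in\P(G)\cap L^3$. Then $\si\notin\Tens(G)$ if and only if, after a permutation of the entries, $p_1=p_2=0$ and one of the following holds:
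\begin{itemize}
\item[(i)] $p_3=1$;
\item[(ii)] $p_3=3(|q_1-q_2|-q_3)+1$;
\item[(iii)] $2p_3=3(q_1+q_2-q_3)-1$.
\end{itemize}
\end{thm}

In particular, every triple of regular dominant weights in $\P(G)$ lies in $\Tens(G)$.

\begin{prop}\label{prop:holes}
A triple with $p_1=p_2=0$ that satisfies (i), (ii) or (iii) is not in $\Tens$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:wall}. A copy of $S^1$ in $\Sym^n(S^3)$ would give a nonzero homogeneous $SL_2$-equivariant polynomial map from binary cubics to $\C^2$. Let $\omega$ be a primitive cube root of unity. The matrix $\operatorname{diag}(\omega,\omega^{-1})$ fixes the cubic $X^3+Y^3$ and fixes no nonzero vector of $\C^2$. So the map vanishes at $X^3+Y^3$, and hence on the dense set of cubics with distinct roots. Thus no $M_n$ contains $S^1$, which excludes (i).

For $n\ge1$, each of the weights $3n$ and $3n-2$ occurs exactly once in $M_n$. So $M_n$ does not contain $S^{3n-2}$. We may assume $q_1\ge q_2$. Since
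$$
n_1=p_3-2(q_1-q_2-q_3),\qquad n_3=2(q_1+q_2-q_3)-p_3,
$$
condition (ii) says that $p_3=3n_1-2$, and (iii) says that $p_3=3n_3-2$. Both are therefore excluded.
\end{proof}

\begin{lem}\label{lem:smallg2}
$\Tens$ contains $\ka_2$, the triples
$$
\xi=\trip{012}{100},\qquad \zeta=\trip{003}{210},\qquad \theta=\trip{102}{110},
$$
and every triple with both halves triangular.
\end{lem}

\begin{proof}
The weight $\varpi_1$ is a short root and $\varpi_2$ is a long root. Lemma \ref{lem:small} applies to $\xi$ and $\zeta$, for which $\la_1-\la_3$ equals $-\al_1$ and $\al_2$ respectively.

For $\ka_2$ and $\theta$, apply Theorem \ref{thm:crit} to a vector $v$ of weight $\la_3-\la_1$ in the adjoint representation $V_{\la_2}$. For $\ka_2$ this weight is $\al_1$, and $e_1v=e_2^2v=0$ since $2\al_1$ and $\al_1+2\al_2$ are not roots. For $\theta$ it is $-\al_1-\al_2$, and $e_1^2v=e_2^2v=0$ since $\pm(\al_1-\al_2)$ are not roots.

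The invariant $3$-form on $\C^7$ and the Lie bracket show that $\trip{111}{000}$ and $\trip{000}{111}$ lie in $\Tens$. The last assertion now follows from Lemma \ref{lem:tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2}]
One direction is Proposition \ref{prop:holes}. For the other, let $\si\in\P(G)\cap L^3$ and $\si\notin\Tens$.

If $\bp$ were triangular, then $\si$ would lie in $\Tens$ by Lemma \ref{lem:smallg2}, either directly or after the subtraction in Case 1 of section \ref{proofsp}, which uses only \eqref{eq:both}. So we may assume that $a=a_3>0$ and $q_1\ge q_2$. Then $b_2\le0$, and $b_3<0$ by \eqref{eq:both}. Put $b=\max(0,b_1)$.

\smallskip
{\bf Step 1: removing the excess of $\bq$.} We subtract an element of $\Tens$ from $\si$ to obtain $\si'=\trip{\bp'}{\bq'}$ such that, with $a'=p_3'-p_1'-p_2'$ and $t=q_1'+q_2'-q_3'$,
\begin{equation}\label{eq:reduced}
\bq'\ \text{is triangular},\qquad p_1',\,p_2'\ge0,\qquad 0\le2a'\le3t.
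\end{equation}
If $b=0$, take $\si'=\si$ and set $x=y=0$; then \eqref{eq:reduced} follows from \eqref{eq:both}. If $b>0$, set
$$
x=\max(0,a-3q_2),\qquad y=\max(0,b-p_2).
$$
By \eqref{eq:g2} with $j=2$, we have $a-3q_2\le\min(b,p_2)$ and $3(b-p_2)\le\min(a,3q_2)$. Therefore
$$
x\le\min(b,p_2)=b-y,\qquad 3y\le\min(a,3q_2)=a-x.
$$
Take $\si'=\si-x\xi-y\zeta-(b-x-y)\ga$. The three coefficients are nonnegative, and
$$
p_1'=p_1,\quad p_2'=p_2-(b-y),\quad a'=a-x-3y,\quad \bq'=(q_2-y+q_3,\ q_2-y,\ q_3).
$$
Here $p_2'\ge0$, $0\le a'\le3(q_2-y)$ and $t=2(q_2-y)$, so \eqref{eq:reduced} holds. We note for later that $t$ is even when $b>0$, and that $a'=3(q_2-y)$ when $x>0$.

\smallskip
{\bf Step 2: removing the excess of $\bp$.} Write $a'=3m+r$ with $r\in\{0,1,2\}$. Then
$$
\si'=p_1'\trip{101}{000}+p_2'\trip{011}{000}+m\ka_3+\trip{00r}{\bq'-mE_3}.
$$
By \eqref{eq:reduced}, $t\ge2m+r$. So $\bq'-mE_3$ is triangular, with third excess $2m-t\le-r$. If $r=0$, the last summand lies in $\Tens$. If $r=2$, it is $\ka_2+\trip{000}{u}$ with $u$ triangular, and again lies in $\Tens$. Hence $r=1$, and therefore $x=0$. By Lemma \ref{lem:tri}, the last summand is $\eps+\trip{000}{u}$, where $u$ is triangular and
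$$
\eps=\ka_1\ \ \text{if }t\ge2m+2,\qquad \eps=\ka_1':=\trip{001}{111}\ \ \text{if }t=2m+1.
$$
The second case can occur only if $b=0$.

\smallskip
{\bf Step 3: absorbing $\eps$.} We have written $\si$ as $\eps$ plus a sum of elements of $\Tens$. Since $\si\notin\Tens$, no summand $g$ of that sum has $\eps+g\in\Tens$. But the following triples lie in $\Tens$:
\begin{align*}
\ka_1+\trip{101}{000}&=\theta, & \ka_1'+\trip{101}{000}&=\trip{102}{010}+\trip{000}{101},\\
\ka_1+\ga&=\xi+\trip{000}{110}, & \ka_1+\ka_3&=2\ka_2.
\end{align*}
Here $\trip{102}{010}$ is a permutation of $\xi$. The first row, together with its image under exchanging the first two entries, gives $p_1'=p_2'=0$. The third identity shows that $\ga$ was not used in Step 1, so $y=b$. Consequently
$$
p_1=p_2=0,\qquad p_3=a=3(m+b)+1.
$$
If $\eps=\ka_1$, the fourth identity gives $m=0$. This is (i) when $b=0$ and (ii) when $b>0$. If $\eps=\ka_1'$, then $b=0$, $p_3=3m+1$ and $q_1+q_2-q_3=2m+1$, which is (iii).
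\end{proof}

\begin{rem}\label{rem:correction}
The exceptional set $\E_1$ of \cite[Theorem 6.1]{KM} is the family (i). The set $\E_2$ there consists of triples of type (ii) with $q_3=0$, and $\E_3$ of triples of type (iii) with $3q_2=p_3+2$. These two restrictions must be dropped. For example, $\trip{004}{241}$ is of type (ii) and $\trip{004}{333}$ is of type (iii), so neither lies in $\Tens$. No permutation of either lies in $\E_1\cup\E_2\cup\E_3$. Both lie in $\P(G)$, since
\begin{align*}
3\trip{004}{241}&=3\trip{003}{120}+\ka_3+\trip{000}{253},\\
3\trip{004}{333}&=4\ka_3+\trip{000}{559}.
\end{align*}
\end{rem}

\end{document}
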